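# Sharp large deviations and an Eyring–Kramers law for stochastic reaction–diffusion equations with fast transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Paskal proved a large deviation principle and logarithmic exit-time asymptotics for reaction–diffusion equations with fast diffusion and small interior and boundary noise. We strengthen their large deviation principle to a quantitative approximation by a scalar diffusion, with no non-degeneracy assumption. For smoother coefficients we then determine the mean exit time, including its prefactor, and the joint limit law of exit time and exit place. No gradient structure or reversibility is assumed. For exit across a saddle, the formula requires no relation between the diffusion rate and the noise strength.

## 1. Setting and previous results

Let $\mathcal O\subset\mathbb R^d$ be bounded, connected and smooth. Let $\mathcal A=\operatorname{div}(\mathsf a\nabla)+\mathsf b\cdot\nabla$, where $\mathsf a\in C^1(\bar{\mathcal O})$ is symmetric and uniformly elliptic and $\mathsf b\in C(\bar{\mathcal O})$. Consider
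$$\partial_tu=\epsilon^{-1}\mathcal Au+f(t,\xi,u)+\alpha\, g(t,\xi,u)\,\dot w^{Q}\ \text{ in }\mathcal O,\qquad \partial_\nu u=\epsilon\beta\,\sigma(t,\xi)\,\dot w^{Q_\partial}\ \text{ on }\partial\mathcal O .$$
Here $\partial_\nu$ is the conormal derivative. The noises are independent, with bounded covariances $Q$ on $H=L^2(\mathcal O)$ and $Q_\partial$ on $L^2(\partial\mathcal O)$. We use the standing assumptions of [CP].

**(H)** The functions $f,g$ are Lipschitz in $u$, and $f(\cdot,\cdot,0)$, $g(\cdot,\cdot,0)$, $\sigma$ are bounded, uniformly in $\xi$ and locally uniformly in $t$. There are orthonormal bases with $\sqrt Qe_k=\mathsf q_ke_k$ and $\sqrt{Q_\partial}e_k'=\mathsf q_k'e_k'$. If $d\ge2$, then $\sum\mathsf q_k^{p}\|e_k\|_\infty^2<\infty$ and $\sum(\mathsf q_k')^{p'}<\infty$ for some $2\le p<\frac{2d}{d-2}$ and $2\le p'<\frac{2d}{d-1}$.

Let $A$ be the conormal realization of $\mathcal A$, let $S(t)=e^{tA}$, and let $m$ be its invariant probability density. We identify real numbers with constant functions and put
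$$\bar u=\langle u,m\rangle,\quad Pu=u-\bar u,\quad S_0(t)=S(t)P,\quad h=(\alpha+\beta)^2,\quad \rho=\frac{\alpha}{\alpha+\beta}.$$
Suppressing $t$ and $\xi$, the equation reads
$$du=(\epsilon^{-1}Au+f(u))\,dt+\sqrt h\,B(u)\,dW, \tag{1}$$
where $W$ is a cylindrical Wiener process on $H\times L^2(\partial\mathcal O)$ and
$$B(u)^*\varphi=\big(\rho\sqrt Q(g(u)\varphi),\ (1-\rho)\sqrt{Q_\partial}(\sigma\varphi|_{\partial\mathcal O})\big).$$
It has a unique mild solution with continuous paths in $H$ [CF, Theorem 3.4]. Write $X=\bar u$ and $Y=Pu$. For $x\in\mathbb R$ set
$$b(x)=\langle f(x),m\rangle,\qquad a(x)=|B(x)^*m|^2 .$$
The averaged scalar equation, driven by the same $W$, is
$$dv=b(v)\,dt+\sqrt h\,\langle B(v)^*m,dW\rangle,\qquad v_0=\bar u_0 .$$

**Previous results.** Averaging for (1) is due to Cerrai and Freidlin [CF]; see also [MB]. The main theorem of Cerrai and Paskal [CP, Theorem 3.1] assumes $\inf a>0$. It states that, as $\epsilon,h\to0$, the solution $u$ satisfies the same large deviation principle (LDP) as $v$ in $C([\delta,T];L^2(m\,d\xi))$, for $\delta>0$. They deduce that $h\log\mathbb E\tau$ converges to the averaged barrier height, where $\tau$ is the exit time from a bounded domain of attraction. We know of no sharper small-noise result for (1). The later results [Sa, SS] have a fixed diffusion rate and are also on the logarithmic scale.

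Sharp (Eyring–Kramers) asymptotics are known for reversible gradient SPDEs [BG, Ba, BDW, BD], where the Gibbs measure is available. In finite dimensions, the irreversible formula was derived formally in [BR], and rigorous results under structural assumptions include [LS, LMN]. None of these covers (1).

## 2. Results

**Theorem 1.** Assume (H). Given $T,R,\Lambda>0$, there are $K,\epsilon_0>0$ with the following property. For $\epsilon\le\epsilon_0$, $0<h\le1$, $\rho\in[0,1]$ and $|u_0|\le R$, with probability at least $1-e^{-\Lambda/h}$,
$$\sup_{t\le T}|X_t-v_t|+\|u-v\|_{L^2(0,T;H)}\le K\big(\epsilon+\sqrt{\epsilon h}+\sqrt\epsilon\,|Pu_0|\big), \tag{2}$$
$$\sup_{t\le T}|u_t-S_0(t/\epsilon)u_0-v_t|\le K\sqrt{\epsilon(1+h|\log\epsilon|)}. \tag{3}$$
Consequently:

**(a)** Let $\epsilon,h\to0$ with $\rho$ convergent, $u_0$ bounded and $\bar u_0\to x$. Then $u-S_0(\cdot/\epsilon)u_0$ satisfies the LDP in $C([0,T];H)$, at scale $h$, with good rate function
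$$\mathcal I_x(w)=\frac12\int_0^T\frac{|\dot w-b(t,w)|^2}{a(t,w)}\,dt\qquad(0/0:=0).$$
Here $a$ is taken at the limiting $\rho$, and $\mathcal I_x(w)=\infty$ unless $w$ is real-valued and absolutely continuous with $w_0=x$.

**(b)** If $u_0$ is constant and $\Phi$ is bounded and Lipschitz on $L^2(0,T;H)$, then for small $\epsilon$
$$\Big|\log\frac{\mathbb E e^{-\Phi(u)/h}}{\mathbb E e^{-\Phi(v)/h}}\Big|\le C\Big(\frac\epsilon h+\sqrt{\frac\epsilon h}\Big)+e^{-1/h}.$$

Restricting (a) to $[\delta,T]$ gives the LDP of [CP], now without the assumption $\inf a>0$.

By (b), the Laplace functionals themselves are asymptotically equal when $\epsilon\ll h\ll 1$. This threshold is optimal. Take $A=\partial_\xi^2$ on $(0,1)$, $f=\cos\pi\xi$, $g=1$, $\beta=0$, $u_0=0$, and let $Q$ be the projection onto constants. Then $Pu_t=\epsilon\pi^{-2}(1-e^{-\pi^2t/\epsilon})\cos\pi\xi$. For $\Phi(u)=1\wedge\|Pu\|_{L^2(0,T;H)}$, the logarithm in (b) has exact order $\epsilon/h$.

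### The exit problem

Fix $\rho$ and assume in addition:

**(E1)** The coefficients do not depend on $t$. The function $g$ and the $u$-derivatives of $f,g$ of orders $1,\dots,5$ are bounded. The operators $Q,Q_\partial$ are bounded on $L^\infty$, and $a>0$ on $\mathbb R$.

**(E2)** We have $b(0)=0$ and $b'(0)<0$. The set $D\subset H$ is open and bounded. There are $x_1<0<x_2$ such that the constants in $(x_1,x_2)$ lie in $D$, while those just outside $[x_1,x_2]$ lie outside $\bar D$.

**(E3)** Each side $i\in\{1,2\}$ is of one of two types.

- *Regular:* $b$ has no zero in the segment $(0,x_i]$. We put $s_i=x_i$.
- *Saddle:* $b$ has exactly one zero $s_i$ in that segment, with $s_i\neq x_i$ and $b'(s_i)>0$.

Put $\lambda_0=-2b/a$, $U_0(x)=\int_0^x\lambda_0$ and $\bar U=\min_iU_0(s_i)$. Call side $i$ *active* if $U_0(s_i)=\bar U$.

**(E4)** If side $i$ is active and regular, then for $u$ in a neighbourhood of $x_i$ in $H$,
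$$u\in\bar D\Rightarrow|\bar u|\le|x_i|,\qquad u\in\partial D\Rightarrow|\bar u-x_i|\le C_D|Pu|^2 .$$

The domains of [CP] are connected and satisfy $u\in D\Rightarrow\bar u\in D$, so they lie in the slab $x_1<\bar u<x_2$. Hence (E4) holds for them whenever $\partial D$ is $C^{1,1}$ near $x_i$.

Define
$$\mathcal H(u,n,\lambda)=\langle f(u),n\rangle+\tfrac\lambda2|B(u)^*n|^2 .$$
Its gradients in $n$ and in $u$ are
$$N=f(u)+\lambda B(u)B(u)^*n,\qquad M=f_u(u)\,n+\lambda\rho^2g_u(u)\,n\,Q(g(u)n). \tag{4}$$
Let $N_0(x),M_0(x)$ be their values at $(x,m,\lambda_0(x))$. With $\mathcal R=\int_0^\infty S_0(t)\,dt$, set
$$U_1(x)=-2\int_0^x\frac{\langle\mathcal RN_0(r),M_0(r)\rangle}{a(r)}\,dr .$$
In Section 5 we construct barrier heights $\mathcal V_i(\epsilon)$, independent of $h$, which satisfy
$$\mathcal V_i(\epsilon)=U_0(s_i)+\epsilon\,U_1(s_i)+O(\epsilon^2). \tag{5}$$
Define $\Theta$ by $1/\Theta=1/\Theta_1+1/\Theta_2$, where
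$$\Theta_i=e^{\mathcal V_i(\epsilon)/h}\times\begin{cases}2\pi\sqrt{\dfrac{a(s_i)}{a(0)\,|b'(0)|\,b'(s_i)}}&\text{at a saddle side},\\[3mm] \dfrac{a(x_i)}{|b(x_i)|}\sqrt{\dfrac{\pi h}{a(0)\,|b'(0)|}}&\text{at a regular side}.\end{cases}$$
Finally, put $\mu=\epsilon|\log\epsilon|/\sqrt h$ and
$$\mathcal E=\begin{cases}\sqrt h+\epsilon&\text{if every active side is a saddle side},\\ \sqrt h+\mu+\mu^2&\text{otherwise}.\end{cases}$$

**Theorem 2.** Assume (H) and (E1)–(E4). Suppose that $\bar u_0\in(s_1,s_2)$ and $S(t)u_0\in D$ for all $t\ge0$. Let $\tau$ be the exit time of $u$ from $D$. There are $C,\epsilon_0,h_0>0$ such that, for all $\epsilon\le\epsilon_0$ and $h\le h_0$,
$$\big|\log(\mathbb E\tau/\Theta)\big|\le C\mathcal E . \tag{6}$$
If $\mathcal E\to0$, then for every $k>0$ and every small $r>0$,
$$\mathbb E\big[e^{-k\tau/\Theta};\,|u_\tau-x_i|<r\big]-\frac1{1+k}\,\frac{\Theta}{\Theta_i}\longrightarrow0 . \tag{7}$$

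Thus $\tau/\Theta$ is asymptotically exponential and independent of the exit place. The constants are uniform for $\rho$ near a given value, with "active" referring to that value. The theorem therefore also applies when $\rho$ merely converges.

**Consequences.**

1. For exit across a saddle, $\mathbb E\tau\sim\Theta$ however $(\epsilon,h)\to0$. For fixed small $\epsilon$, the exact Arrhenius exponent is $\min_i\mathcal V_i(\epsilon)$, and the prefactor is determined up to a factor $1+O(\epsilon)$.

2. In every regime, the limit of [CP] improves to
$$h\log\mathbb E\tau=\min_i\,(U_0+\epsilon U_1)(s_i)+O\big(\epsilon^2\log^2\epsilon+h|\log h|\big).$$

3. The averaged equation can give the wrong mean exit time. Take $A=\partial_\xi^2$ on $(0,1)$, $f=-(1+\cos\pi\xi)u$, $\alpha=0$, unit boundary noise at $\xi=0$ only, and $D$ the unit ball. Then $U_0=x^2$ and $U_1=3x^2/(2\pi^2)$. For $\epsilon^2\log^2\epsilon\ll h\ll1$,
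$$\mathbb E\tau\sim\tfrac12\sqrt{\pi h}\;e^{1/h}\;e^{3\epsilon/(2\pi^2h)} .$$
The averaged equation misses the last factor.

**Limitations.** Theorem 2 needs more regularity than the logarithmic result of [CP], as well as a non-degenerate well. At an active regular side it identifies the prefactor only when $h\gg\epsilon^2\log^2\epsilon$.

**Method.** We construct an exact zero-energy orbit of the Freidlin–Wentzell Hamiltonian system. Hyperplanes normal to its momentum define a scalar coordinate $Z$. Adding or subtracting a quadratic form in the remaining variables gives two processes that can be compared with a one-dimensional diffusion, with relative errors uniform in $h$.

Slow manifolds of such Hamiltonian systems are used formally, in finite dimensions, in [HS]. The invariant-manifold technique follows [He]. The hyperplanes are suggested by the string method [ERV], and the quadratic correction is a perturbed test function in the sense of [Ku].

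## 3. Linear estimates

We use the following standard facts about semigroups generated by elliptic forms on $H^1$; see [Ou, Chapters 1, 4, 6].

The semigroups $S$ and $S^*$ are strongly continuous on $H^1$. For $t\le1$ they map $H$ to $H^1$ with norm at most $Ct^{-1/2}$, and their kernels are bounded by $Ct^{-d/2}e^{-c|\xi-\xi'|^2/t}$. The semigroup $S$ is compact, positive and irreducible, and $S(t)1=1$. Hence $\|S_0(t)\|\le Ce^{-\omega t}$ on $H$ for some $\omega>0$, which we decrease as needed. Also $m\in E:=H^1\cap L^\infty$.

Regard functions on $\partial\mathcal O$ as elements of $(H^1)^*$. For $t\le1$, the trace inequality $|\varphi|^2_{L^2(\partial\mathcal O)}\le C|\varphi|\|\varphi\|_{H^1}$ and the kernel bound give:

- $S(t):L^2(\partial\mathcal O)\to H$ has norm at most $Ct^{-1/4}$ and Hilbert–Schmidt norm at most $Ct^{-d/4}$;
- $S(t):L^\infty(\partial\mathcal O)\to L^\infty(\mathcal O)$ has norm at most $Ct^{-1/2}$.

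With $\mathcal D=L^\infty(\mathcal O)\oplus L^\infty(\partial\mathcal O)$, it follows that
$$\|S_0(t)\|_{\mathcal D\to E}+\|S_0(t)^*\|_{L^\infty\to E}\le Ct^{-3/4}e^{-\omega t}. \tag{8}$$

There is also $\vartheta<\frac12$ such that
$$\begin{aligned}\|S_0(t)B(u)\|_{HS}&\le C(1+|u|)\,t^{-\vartheta}e^{-\omega t},\\ \|S_0(t)(B(u)-B(u'))\|_{HS}&\le C|u-u'|\,t^{-\vartheta}e^{-\omega t}.\end{aligned} \tag{9}$$
It suffices to check this for $t\le1$. For $\varphi\in H$ put $c_k=|S(t)(\varphi e_k)|^2$. Then $c_k\le C|\varphi|^2\|e_k\|_\infty^2$ and $\sum c_k\le Ct^{-d/2}|\varphi|^2$. By Hölder's inequality,
$$\sum\mathsf q_k^2c_k\le\Big(\sum\mathsf q_k^pc_k\Big)^{2/p}\Big(\sum c_k\Big)^{1-2/p}\le C|\varphi|^2t^{-(d/2-d/p)} .$$
For the boundary noise, put $c_k=|S(t)(\sigma e_k')|^2$. Then $c_k\le Ct^{-1/2}$ and $\sum c_k\le Ct^{-d/2}$, so the same argument gives $Ct^{-(d/2-(d-1)/p')}$. Both exponents in parentheses are less than $1$ by (H). If $d=1$, the bounds on $\sum c_k$ suffice. Taking $\varphi=g(u)$ and $\varphi=g(u)-g(u')$ proves (9).

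Define
$$[w,w']=\int_0^\infty\langle S_0(t)w,S_0(t)w'\rangle\,dt,\qquad q(w)=\|w\|_*^2=[w,w].$$
For operators put $\|G\|_*^2=\int_0^\infty\|S_0(t)G\|_{HS}^2\,dt$. We have $\|w\|_*\le C|w|$, and by (9) the map $B$ is Lipschitz for $\|\cdot\|_*$.

Suppose a continuous $H$-valued process solves $dw=(\epsilon^{-1}Aw+F)\,dt+G\,dW$ in the mild sense, with $\|F\|_*$ and $\|G\|_*$ bounded. Then
$$dq(w)=\big(-\epsilon^{-1}|Pw|^2+2[w,F]+\|G\|_*^2\big)\,dt+2[w,G\,dW]. \tag{10}$$
To see this, apply Itô's formula to the strong solution $S(r)w$ and use $2[w,Aw]=-|Pw|^2$ on $D(A)$. Then let $r\to0$. Dominated convergence applies because $S(r)$ contracts $\|\cdot\|_*$ and tends to the identity in this seminorm.

**Lemma 3.** Let $G_s$ be predictable, with $\|S_0(t)G_s\|_{HS}\le C_0t^{-\vartheta}e^{-\omega t}$. Put $I_t=\int_0^tS_0(\frac{t-s}\epsilon)G_s\,dW_s$. There are $c_0,C>0$, independent of $\epsilon$, $T$ and $r>0$, such that
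$$\mathbb E\exp\Big(\frac{c_0}\epsilon\sup_{t\le T}|I_t|^2\Big)\le C\Big(1+\frac T\epsilon\Big),\qquad \mathbb P\Big(\int_0^T|I_t|^2dt>C(\epsilon T+\epsilon^2r)\Big)\le e^{-r}.$$

*Proof.* By Brownian scaling we may take $\epsilon=1$. Fix $0<\alpha_0<\frac12-\vartheta$. The factorization formula [DPZ, Section 5.3] reads
$$I_t=\frac{\sin\pi\alpha_0}{\pi}\int_0^t(t-s)^{\alpha_0-1}S_0(t-s)\tilde I_s\,ds,\qquad \tilde I_s=\int_0^s(s-r)^{-\alpha_0}S_0(s-r)G_r\,dW_r .$$
The Burkholder inequality gives $\|\tilde I_s\|_{L^k(\Omega;H)}\le C\sqrt k$, uniformly in $s$. For $k\ge2/\alpha_0$, Hölder's inequality then gives $\mathbb E\sup_{t\le T}|I_t|^k\le(C\sqrt k)^kT$. Summing the exponential series proves the first bound.

By (10), $\int_0^T|I|^2\le CT+\mathcal M_T$, where $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_T\le C_1\int_0^T|I|^2$. With probability at least $1-e^{-r}$, we have $\mathcal M_T\le\langle\mathcal M\rangle_T/(2C_1)+C_1r$. This proves the second bound. ∎

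While $u$ stays in a bounded set, the mild formulation gives
$$Y_t=S_0(t/\epsilon)u_0+O(\epsilon)+\sqrt h\,I_t,\qquad\text{with } G_s=B(u_s). \tag{11}$$

## 4. Proof of Theorem 1

We begin with a scalar estimate. Suppose that, up to a stopping time bounded by $T$,
$$d\zeta=F\,dt+\sqrt h\langle G,dW\rangle,\qquad |F|+|G|\le C(|\zeta|+k_t),\qquad \zeta_0^2+\int k_t^2\,dt\le\delta^2 .$$
By Itô's formula, $\log(1+\zeta^2/\delta^2)$ has total drift at most $C_T$ and quadratic variation at most $C_Th$. Hence, for some $K$ independent of $\delta$,
$$\mathbb P(\sup|\zeta|>K\delta)\le e^{-(\Lambda+2)/h}. \tag{12}$$
Taking $\zeta=v$ and $k_t=1$ gives $\sup|v|\le K_v(T,R,\Lambda)$ outside an event of this probability.

Let $\tau'=T\wedge\inf\{t:|u_t|\ge R'\}$, with $R'$ chosen below. By (11) and Lemma 3, outside an event of probability $2e^{-(\Lambda+2)/h}$,
$$\sup_{t\le\tau'}|Y_t-S_0(t/\epsilon)u_0|\le K'\sqrt{\epsilon(1+h|\log\epsilon|)},$$
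$$\|Y\|_{L^2(0,\tau';H)}<\delta:=K'\big(\epsilon+\sqrt{\epsilon h}+\sqrt\epsilon|Pu_0|\big).$$
Here $K'$ may depend on $R'$.

We have $dX=\langle f(u),m\rangle\,dt+\sqrt h\langle B(u)^*m,dW\rangle$, and $m$ is bounded. So (12) applies to $\zeta=X-v$ with $k_t=|Y_t|$, stopped at $\tau'$ or when $\int|Y|^2$ reaches $\delta^2$. Thus (2) and (3) hold on $[0,\tau']$, outside an event of probability $4e^{-(\Lambda+2)/h}\le e^{-\Lambda/h}$.

For $\epsilon\le\epsilon_0(R')$, these bounds give $|u_t|\le C(K_v+R+1)$ on $[0,\tau']$, with $C$ independent of $R'$. Choosing $R'$ larger than this number forces $\tau'=T$. This proves (2) and (3).

(a) The scalar diffusion $v$ satisfies the classical small-noise LDP with rate $\mathcal I_x$, which needs no ellipticity. For instance, the weak convergence criterion of [BDM] applies. For controls bounded in $L^2$, Gronwall's inequality gives tightness of the controlled processes. Their limits solve $\dot w=b(w)+\langle B(w)^*m,\varphi\rangle$, because $B(w)^*m$ converges strongly in $L^2$ when $w$ converges uniformly. Minimizing $\frac12\int|\varphi|^2$ gives $\mathcal I_x$.

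Since $\Lambda$ is arbitrary, (3) shows that $u-S_0(\cdot/\epsilon)u_0$ is exponentially equivalent to $v$. It therefore satisfies the same LDP [DZ, Theorem 4.2.13].

(b) Take $\Lambda=2\|\Phi\|_\infty+1$. By (2),
$$\mathbb Ee^{-\Phi(u)/h}\le\big(e^{C(\epsilon+\sqrt{\epsilon h})/h}+e^{-1/h}\big)\,\mathbb Ee^{-\Phi(v)/h}.$$
The same holds with $u$ and $v$ exchanged. ∎

## 5. The zero-energy orbit

From now on assume (E1)–(E4). Choose $R_1$ such that $|S(t)u|<R_1$ for $u\in\bar D$ and $t\ge0$. Put $L=R_1|m|+\sup_{|u|\le R_1}q(u)+2$.

Given $x\in\mathbb R$ and small $\eta,\chi\in E$ with $\langle\eta,m\rangle=\langle\chi,1\rangle=0$, put
$$\Gamma=x+\eta,\qquad n=m+\chi .$$
Define $\lambda$ by the linear equation
$$\epsilon^{-1}\langle A\eta,\chi\rangle+\mathcal H(\Gamma,n,\lambda)=0, \tag{13}$$
where $A$ is viewed as a bounded map $H^1\to(H^1)^*$. Let $N\in\mathcal D$ and $M\in L^\infty$ be given by (4) at $(\Gamma,n,\lambda)$, and put $\gamma=\langle N,m\rangle$.

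**Lemma 4.** For small $\epsilon$ there are such functions $\eta,\chi\in C^{2,1}(\mathbb R;E)$, of norm $O(\epsilon)$, satisfying on $[-L,L]$
$$\gamma\,\Gamma'=\epsilon^{-1}A\Gamma+N,\qquad \gamma\,\chi'=-\epsilon^{-1}A^*\chi-M+\langle M,1\rangle\,n . \tag{14}$$
Moreover, $\eta=\epsilon\mathcal RN_0+O(\epsilon^2)$ in $E$ on $[-L,L]$.

*Proof.* Use the unknown $w=(\eta,\chi)/\epsilon$. Multiply $\gamma$, $N$ and $M-\langle M,1\rangle n$ by a smooth compactly supported function of $x$ that equals $1$ on $[-L,L]$. Call the results $\hat\gamma,\hat N,\hat M$.

Note that $\epsilon^{-1}\langle A\eta,\chi\rangle$ is $\epsilon$ times a bounded quadratic form in $w$. By (E1), for $\|w\|\le K$ each of $\hat\gamma,\hat N,\hat M$ is therefore a fixed $C^3$ function of $x$ plus a function of $(x,w)$ with $C^3$ norm at most $C_K\epsilon$.

Let $\mathcal K$ be the set of $w:\mathbb R\to E^2$ that satisfy the two linear constraints and $\|w\|_{C^3}\le K$. For $w\in\mathcal K$, regard $\hat\gamma,\hat N,\hat M$ as functions of $x$. If $\epsilon\le\epsilon_0(K)$, their $C^3$ norms are bounded independently of $K$. In supremum norm, they depend on $w$ with Lipschitz constant $C_K\epsilon$.

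Let $\Psi_t$ be the flow of $\hat\gamma$, and set
$$\mathcal Tw(x)=\Big(\int_0^\infty S_0(t)\hat N(\Psi_{-\epsilon t}x)\,dt,\ \int_0^\infty S_0(t)^*\hat M(\Psi_{\epsilon t}x)\,dt\Big).$$
The first three $x$-derivatives of $\Psi_t$ are bounded by $Ce^{C|t|}$. By (8), for small $\epsilon$ we get $\|\mathcal Tw\|_{C^3}\le C_1$, with $C_1$ independent of $K$. Take $K=C_1$, so that $\mathcal T\mathcal K\subset\mathcal K$.

The flows associated with two elements of $\mathcal K$ differ by at most $|t|e^{C|t|}\|\hat\gamma_1-\hat\gamma_2\|_\infty$. Hence $\mathcal T$ has Lipschitz constant $O(\epsilon)$ in supremum norm. It has a fixed point in the uniform closure of $\mathcal K$. By interpolation, this closure is bounded in $C^{2,1}$.

We have
$$\hat\gamma(x)\,\partial_x[\hat N(\Psi_{-\epsilon t}x)]=-\epsilon^{-1}\partial_t[\hat N(\Psi_{-\epsilon t}x)].$$
Integrating by parts in $t$ gives $\hat\gamma\eta'=\epsilon^{-1}A\eta+P\hat N$ in $(H^1)^*$. Likewise, since $\langle\hat M,1\rangle=0$, we get $\hat\gamma\chi'=-\epsilon^{-1}A^*\chi-\hat M$. On $[-L,L]$ these are (14).

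Finally, $\hat N(\Psi_{-\epsilon t}x)=N_0(x)+O(\epsilon(1+t))$ on $[-L,L]$. This gives the expansion of $\eta$. ∎

By (14), $x\mapsto A^*\chi(x)$ is continuous in $H$ and of size $O(\epsilon)$ on $[-L,L]$. Put
$$j=\langle\Gamma',n\rangle=1+\langle\eta',\chi\rangle,\qquad V(x)=\int_0^x\lambda j .$$
Thus $V$ is the action along the curve $\Gamma$ with momentum $\lambda n$. Pairing the first equation of (14) with $n$ and using (13) gives
$$\gamma j=\tfrac\lambda2|B(\Gamma)^*n|^2. \tag{15}$$

We have $V-U_0=O(\epsilon)$ in $C^{2,1}[-L,L]$. Hence $V$ has a non-degenerate minimum $o_\epsilon=O(\epsilon)$. At a saddle side it has a non-degenerate maximum $s_i^\epsilon=s_i+O(\epsilon)$. At a regular side put $s_i^\epsilon=x_i$. Define
$$\mathcal V_i(\epsilon)=V(s_i^\epsilon)-V(o_\epsilon).$$

To prove (5), expand (13) about $(x,m,\lambda_0)$:
$$0=\epsilon^{-1}\langle A\eta,\chi\rangle+\langle N_0,\chi\rangle+\langle M_0,\eta\rangle+\tfrac a2(\lambda-\lambda_0)+O(\epsilon^2).$$
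By (14), the first two terms sum to $\gamma\langle\eta',\chi\rangle+\langle N_0-N,\chi\rangle=O(\epsilon^2)$. Since $j=1+O(\epsilon^2)$, Lemma 4 gives $V=U_0+\epsilon U_1+O(\epsilon^2)$. The $O(\epsilon)$ displacements of the critical points change the values of $V$ by $O(\epsilon^2)$. This proves (5).

## 6. Comparison with a one-dimensional diffusion

In this section $u_0\in D$ is arbitrary, and all processes are stopped at $\tau$.

For $|u|<R_1$, define $Z(u)$ as the root $z$ of $\langle u-\Gamma(z),n(z)\rangle=0$. The $z$-derivative of the left side is $-J$, where
$$J=j(z)-\langle\chi'(z),u-\Gamma(z)\rangle=1+O(\epsilon),\qquad \partial_zJ=O(\epsilon).$$
So $Z$ is well defined and $C^{2,1}$, with
$$DZ=\frac nJ,\qquad D^2Z=\frac{\chi'\otimes n+n\otimes\chi'}{J^2}-\frac{\partial_zJ}{J^3}\,n\otimes n .$$

Below, the functions of Section 5 are evaluated at $Z$. Put $y=u-\Gamma(Z)$. Then
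$$\langle y,n\rangle=0,\qquad Py=Y-\eta,\qquad Z-X=-\bar y=\langle Py,\chi\rangle .$$
In particular, $|y|\le2|Py|\le C(\epsilon+|Y|)$. For $0<\kappa\le1$ define
$$Z^\pm=Z\pm\kappa\,q(y)\in[-L,L].$$
Then
$$|Z^\pm-X|\le C(\epsilon+\kappa|Y|^2),\qquad Z^--\frac{C\epsilon^2}\kappa\le X\le Z^++\frac{C\epsilon^2}\kappa . \tag{16}$$
The first bound is immediate. For the second, use $|S_0(t)y|\le Ce^{-\omega t/2}|S_0(t/2)y|$ to obtain
$$|\langle Py,\chi\rangle|=\Big|\int_0^\infty\langle S_0(t)y,A^*\chi\rangle\,dt\Big|\le C\epsilon\sqrt{q(y)}\le\kappa q(y)+\frac{C\epsilon^2}\kappa .$$

For continuous $\psi\ge0$ put
$$\phi_\psi(z)=\frac2h\iint_{-L<r<r'<z}\frac{\psi(r)}{a(r)}\,e^{(V(r')-V(r))/h}\,dr\,dr' .$$

**Proposition 5.** There is $K_0$ such that the following holds for small $\epsilon,h$ and $K_0\epsilon\le\kappa\le1$. There are adapted processes $\theta^\pm\ge0$ with $|\theta^\pm-1|\le C(\epsilon+|Y|)$. For each $\psi$ there are nondecreasing functions $\phi^\pm$, with $e^{-C\kappa}\phi_\psi\le\phi^\pm\le e^{C\kappa}\phi_\psi$, such that
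$$\phi^\pm(Z_t^\pm)-\int_0^t\psi(Z_s^\pm)\,\theta_s^\pm\,ds$$
is a supermartingale for the sign $+$ and a submartingale for the sign $-$.

*Proof.* **The equation for $Z$.** Apply Itô's formula to $Z(S(r)u_t)$ and let $r\to0$. The limit is justified because $A^*n=A^*\chi$ is continuous in $H$, the operators $B(u)^*$ are uniformly bounded on $H^1$, and $S(r)^*\to I$ strongly on $H^1$. We obtain $dZ=\mathfrak b\,dt+\sqrt h\langle\mathfrak s,dW\rangle$, where
$$\mathfrak s=\frac{B(u)^*n}J,\qquad \mathfrak b=\frac{\epsilon^{-1}\langle u,A^*\chi\rangle+\langle f(u),n\rangle}J+O(\epsilon h).$$
Since $V'=\lambda j$ and $j-J=\langle\chi',y\rangle$,
$$J\big(\mathfrak b+\tfrac12V'|\mathfrak s|^2\big)=\Big[\epsilon^{-1}\langle u,A^*\chi\rangle+\mathcal H(u,n,\lambda)\Big]+\frac{\lambda|B(u)^*n|^2}{2J}\langle\chi',y\rangle+O(\epsilon h).$$

The functions $n$ and $Q(g(\Gamma)n)$ are bounded. Pointwise Taylor expansion therefore gives
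$$\mathcal H(u,n,\lambda)=\mathcal H(\Gamma,n,\lambda)+\langle M,y\rangle+O(|y|^2).$$
By (13), (14) and $\langle y,n\rangle=0$, the square bracket equals $-\gamma\langle\chi',y\rangle+O(|y|^2)$. By (15), the next term equals $\gamma\langle\chi',y\rangle+O(|y|^2)$. The terms linear in $y$ cancel exactly, so
$$\mathfrak b+\tfrac12V'(Z)|\mathfrak s|^2=O(|y|^2+\epsilon h). \tag{17}$$

**The equation for $q(y)$.** Use $\epsilon^{-1}A\Gamma=\gamma\Gamma'-N$, Itô's formula for $\Gamma(Z)$, and (10). They give $dq(y)=\mathfrak d\,dt+\sqrt h\langle\mathfrak t,dW\rangle$, with
$$\mathfrak d=-\epsilon^{-1}|Py|^2+2[y,\,f(u)-N+(\gamma-\mathfrak b)\Gamma']+O(h),$$
$$\langle\mathfrak t,\varphi\rangle=2[y,\,B(u)\varphi-\langle\mathfrak s,\varphi\rangle\Gamma'].$$
Thus $|\mathfrak t|\le C|y|$, and
$$\mathfrak d+V'\langle\mathfrak s,\mathfrak t\rangle=-\epsilon^{-1}|Py|^2+2[y,F]+O(h),$$
where
$$F=f(u)+B(u)(V'\mathfrak s)-N+(\gamma-\mathfrak b-V'|\mathfrak s|^2)\,\Gamma' .$$
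We have $V'\mathfrak s=\lambda B(\Gamma)^*n+O(|y|)$. By (15) and (17), $\mathfrak b+V'|\mathfrak s|^2=\gamma+O(|y|+h)$. The definition of $N$ and (9) now give $\|F\|_*\le C(|y|+h)$. Hence
$$\mathfrak d+V'(Z)\langle\mathfrak s,\mathfrak t\rangle=-\epsilon^{-1}|Py|^2+O(|y|^2+h). \tag{18}$$

**The comparison.** The process $Z^\pm$ has coefficients $\mathfrak b^\pm=\mathfrak b\pm\kappa\mathfrak d$ and $\mathfrak s^\pm=\mathfrak s\pm\kappa\mathfrak t$. Put $\theta^\pm=|\mathfrak s^\pm|^2/a(Z^\pm)$, which is $1+O(\epsilon+|y|)$.

Since $V'(Z^\pm)=V'(Z)+O(|y|^2)$, equations (17) and (18) give, for large $K_0$,
$$\pm\big(\mathfrak b^\pm+\tfrac12V'(Z^\pm)|\mathfrak s^\pm|^2\big)\le-\frac\kappa\epsilon|Py|^2+C|y|^2+C\kappa h\le C\kappa h-|y|^2 .$$
The right side is positive only if $|y|^2\le Ch$, and in that case $\theta^\pm\ge\frac12$. Therefore
$$\pm\big(\mathfrak b^\pm+\tfrac12V'(Z^\pm)|\mathfrak s^\pm|^2\big)\le C_1\kappa h\,|\mathfrak s^\pm|^2 . \tag{19}$$

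Define $\phi^\pm$ like $\phi_\psi$, with $V$ replaced by $V^\pm(z)=V(z)\mp2C_1\kappa hz$. Then
$$\tfrac h2(\phi^\pm)''=\tfrac12(V^\pm)'(\phi^\pm)'+\psi/a .$$
The drift of $\phi^\pm(Z^\pm)$ is consequently
$$\psi\,\theta^\pm+(\phi^\pm)'\big(\mathfrak b^\pm+\tfrac12(V^\pm)'|\mathfrak s^\pm|^2\big).$$
By (19), the last term has the required sign. ∎

Inequality (19) is unchanged if $Z^\pm$ and $V$ are replaced by $-Z^\mp$ and $V(-\,\cdot)$. Every argument below for side 2 thus has a mirror version for side 1.

## 7. Proof of Theorem 2

Fix a small $\delta>0$. Constants $C$ may depend on $\delta$, while $c$ and $C'$ do not. The thresholds $\epsilon_0,h_0$ are chosen last. Note that $h\mathcal E\to0$ as $(\epsilon,h)\to0$.

### Step 1: a priori bounds

Apply (10) to $Y$ and use $C|Y|\le|Y|^2/(2\epsilon)+C^2\epsilon$. For bounded stopping times $\tau'\le\tau$ this gives
$$\mathbb E\int_0^{\tau'}|Y|\,dt\le\mathbb E\int_0^{\tau'}\Big(\epsilon+\frac{|Y|^2}\epsilon\Big)dt\le C+C(\epsilon+h)\,\mathbb E\tau'. \tag{20}$$
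The submartingale of Proposition 5 with $\psi=1$ gives $\mathbb E\int_0^{\tau'}\theta^-dt\le e^{C/h}$. Together with (20), this yields $\mathbb E\tau\le e^{C/h}$, uniformly over initial data in $D$. By the Markov property, also $\mathbb E\tau^2\le e^{C/h}$.

Let $\ell=K_1\epsilon|\log\epsilon|$, with $K_1$ so large that $\|S_0(t/\epsilon)\|\le\epsilon$ for $t\ge\ell$. For $\delta'>0$, let $G$ be the event that
$$|Y_t-S_0(t/\epsilon)u_0|\le\delta'\ \text{ for }t\le\tau,\qquad |X_t-X_0|\le\delta'\ \text{ for }t\le3\ell\wedge\tau .$$
For any fixed $\Lambda$, we have $\mathbb P(G^c)\le e^{-\Lambda/h}$ when $\epsilon$ and $h$ are small. For the first condition, use Markov's inequality for $\tau$, then (11) and Lemma 3 with $T=e^{(C+\Lambda+1)/h}$. For the second, note that $X$ has bounded drift and quadratic variation at most $Ch\ell$ on $[0,3\ell]$.

All test functions below are bounded by $e^{C/h}$. We fix $\Lambda$ so large that $G^c$ contributes at most $1$ to their expectations and to the expectations of their integrals over $[0,\tau]$.

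The compact sets $\{S(t)u_0:t\ge0\}\cup\{\bar u_0\}$ and $[x_1+\delta,x_2-\delta]$ lie in $D$. The constants $x_1-\delta$ and $x_2+\delta$ lie outside $\bar D$. Hence, for $\delta'$ small enough, the following hold on $G$:

- $\tau>3\ell$, and $X_t\in(x_1-\delta,x_2+\delta)$ for $t\le\tau$;
- for $t\in[\ell,\tau]$, we have $|Y_t|\le\delta$, $|Z_t^\pm-X_t|\le\delta$ and $\theta_t^\pm\ge\frac12$;
- $|X_\tau-x_i|<\delta$ for exactly one $i$;
- if side 2 is active and regular, then $X_t\le x_2$ for $t\le\tau$, by (E4).

Write $G=G_1\cup G_2$ according to the third property.

### Step 2: time spent away from the well

Let $\mathcal N$ denote any quantity of the form $C(\epsilon+h)\mathbb E\tau+Ce^{\bar U/(2h)}$. We claim that, for each fixed $r>0$,
$$\mathbb E\int_0^\tau\mathbf 1\{|X_t|\ge r\}\,dt\le\mathcal N. \tag{21}$$

Take $\kappa=K_0\epsilon$, so that $|Z^--X|\le C\epsilon$. Let $0\le\psi\le1$ vanish below $s_2-3\delta$ and equal $1$ above $s_2-2\delta$. By (E3),
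$$\phi_\psi(x_2+2\delta)\le Ch^{-1}e^{C'(\delta+\epsilon)/h}\le e^{\bar U/(2h)} .$$
The submartingale inequality and (20) therefore bound the expected time with $X\ge s_2-\delta$ by $\mathcal N$. The same holds for $X\le s_1+\delta$.

The drift of $U_0(X)$ is $-2b(X)^2/a(X)+O(|Y|+h)$. By (20), $\mathbb E\int_0^\tau b(X)^2dt\le\mathcal N$. Since $|b|$ is bounded below on $[s_1+\delta,s_2-\delta]\setminus(-r,r)$, this proves (21).

### Step 3: the exit shape at an active regular side

Suppose side 2 is active and regular. Put $\Delta=K\epsilon\big(\ell+h\log\frac1{\epsilon h}\big)$, and note that $\Delta/h\le C(\mu+\mu^2)$. We claim that, for large $K$,
$$\mathbb P\big(G_2\cap\{|Y_\tau|^2>\Delta\}\big)\le\epsilon. \tag{22}$$

Take $\kappa=K_0\epsilon$ and $\psi(z)=e^{-k_0|z-x_2|/h}$, where $k_0=\sup_{[-L,L]}|V'|$. For $r<r'<z$,
$$V(r')-V(r)\le k_0|r-x_2|+k_0(z-x_2)^+ .$$
Thus $\phi_\psi(z)\le Ch^{-1}e^{k_0(z-x_2)^+/h}$. Since $Z_\tau^-\le x_2+C\epsilon$ on $G$, the submartingale inequality gives
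$$\mathbb E\int_0^\tau\psi(Z_s^-)\,\theta_s^-\,ds\le Ch^{-1}e^{C\epsilon/h}. \tag{23}$$

For $s\ge0$ put
$$\mathsf I_s=\sup_{s\le t\le s+2\ell}\Big|\int_s^tS_0\big(\tfrac{t-r}\epsilon\big)B(u_r)\,dW_r\Big|,\qquad \mathsf M_s=\sup_{s\le t\le s+2\ell}\Big|\int_s^t\langle B(u_r)^*m,dW_r\rangle\Big|,$$
$$\Xi_s=\exp\Big(\frac{C\ell}h+\frac{C\,\mathsf M_s}{\sqrt h}+\frac{c_0\mathsf I_s^2}{2\epsilon}-\frac{c_0\Delta}{16\epsilon h}\Big).$$

On the event in (22), let $s\in[\tau-2\ell,\tau-\ell]$. The mild formula started at $s$ gives $|Y_\tau|\le C\epsilon+\sqrt h\,\mathsf I_s$, so $h\mathsf I_s^2\ge\Delta/4$. By (E4),
$$|Z_s^--x_2|\le C\epsilon+|X_s-X_\tau|+C_D|Y_\tau|^2\le C\big(\ell+\sqrt h\,\mathsf M_s+h\mathsf I_s^2\big).$$
Also $\theta_s^-\ge\frac12$. Hence, for small $\epsilon$, we have $2\psi(Z_s^-)\theta_s^-\Xi_s\ge1$ throughout an interval of length $\ell$.

By Cauchy–Schwarz and Lemma 3, applied conditionally on $\mathcal F_s$,
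$$\mathbb E[\Xi_s\mid\mathcal F_s]\le C\Big(1+\frac\ell\epsilon\Big)\exp\Big(\frac{C\ell}h-\frac{c_0\Delta}{16\epsilon h}\Big).$$
Combining this with (23), the probability in (22) is at most
$$\frac2\ell\,\mathbb E\int_0^\tau\psi(Z_s^-)\theta_s^-\Xi_s\,ds\le\frac C{\epsilon h}\exp\Big(\frac{C\ell}h-\frac{c_0\Delta}{16\epsilon h}\Big).$$
This is at most $\epsilon$ when $K$ is large.

### Step 4: the mean exit time

Fix $z_*\in(\max(0,\bar u_0),s_2)$. Choose $\kappa_0\le1$ so small that $Z_0^\pm\le z_*$ for $\kappa\le\kappa_0$, and likewise for side 1. If all active sides are saddle sides, take $\kappa=K_0\epsilon$. Otherwise take $\kappa=\min(\kappa_0,K_0\epsilon/\sqrt h)$, in which case $\epsilon^2/(\kappa h)\le C\mathcal E$. In both cases $\kappa\le C\mathcal E$.

Let $0\le\psi\le1$ vanish below $s_1/2$ and equal $1$ above $s_1/4$. By (16), (20) and (21),
$$\mathbb E\int_0^\tau|\psi(Z^\pm)\theta^\pm-1|\,dt\le\mathcal N. \tag{24}$$

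For $|z-x_2|\le2\delta$, the exponent $V(r')-V(r)$ in $\phi_\psi(z)$ has a unique maximum on the support of the integrand. It lies at $(o_\epsilon,s_2^\epsilon)$ for a saddle side and at $(o_\epsilon,z)$ for a regular side. Recall that $V-U_0=O(\epsilon)$ in $C^{2,1}$. Up to a factor $1+O(\epsilon+\sqrt h)$, Laplace's method gives the following pre-exponential factors:

- $\sqrt{\pi h/(a(0)|b'(0)|)}$ from the $r$-integral;
- $\sqrt{\pi h\,a(s_2)/b'(s_2)}$ from the $r'$-integral at a saddle side;
- $h\,a(z)/(2|b(z)|)$ from the $r'$-integral at a regular side.

Hence
$$\Big|\log\frac{\phi_\psi(z)}{\Theta_2}\Big|\le C(\epsilon+\sqrt h)+C'\,\frac{|z-x_2|}h\,\mathbf 1\{\text{side 2 is regular}\}. \tag{25}$$
Since $U_0(z_*)<U_0(s_2)$, we also have $\phi^\pm(z_*)\le e^{-c/h}\Theta_2$. On $G_1$ we have $\phi^\pm(Z_\tau^\pm)=0$. Optional stopping and (24) now yield
$$\begin{aligned}\mathbb E[\phi^+(Z_\tau^+);G_2]&\le\mathbb E\tau+\mathcal N+e^{-c/h}\Theta_2,\\ \mathbb E[\phi^-(Z_\tau^-);G_2]&\ge\mathbb E\tau-\mathcal N.\end{aligned} \tag{26}$$

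If side 2 is active, then
$$\begin{aligned}\phi^-(Z_t^-)&\le e^{C\mathcal E}\Theta_2&&\text{for all }t\le\tau,\text{ on }G,\\ \phi^+(Z_\tau^+)&\ge e^{-C\mathcal E}\Theta_2&&\text{on }G_2,\text{ outside an event of probability at most }\epsilon.\end{aligned} \tag{27}$$
At a saddle side this follows from (16), Step 1 and (25). At a regular side, (16), (E4) and (22) give, on the respective events,
$$Z_t^-\le x_2+C\epsilon^2/\kappa,\qquad Z_\tau^+\ge x_2-C_D\Delta-C\epsilon^2/\kappa .$$
Then (25) again gives (27).

Put $p_i=\mathbb P(G_i)$ and $t_i=\mathbb E\tau/\Theta_i$. For an active side, (26) and (27) imply
$$e^{-C\mathcal E}t_i-e^{-c/h}\le p_i\le e^{C\mathcal E}t_i+\epsilon+e^{-c/h}. \tag{28}$$
Here we used $\Theta_i\ge e^{3\bar U/(4h)}$ and $h\mathcal E\to0$.

In particular, $t_i\le2e^{C\mathcal E}$ at an active side. An inactive side has a strictly larger barrier, so there $t_i\le e^{-c/h}$. For such a side, (25) and (26) give
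$$p_i\le Ce^{2C'\delta/h}(t_i+e^{-c/h}),$$
which is exponentially small if $\delta$ is small. So (28) holds for both sides, after decreasing $c$.

Now sum (28) over $i$. Since $p_1+p_2=1-O(e^{-\Lambda/h})$ and $t_1+t_2=\mathbb E\tau/\Theta$, we obtain (6).

### Step 5: the limit law

Let $\mathcal E\to0$. Then $\mathbb E\tau\sim\Theta$ and $\mathcal N=o(\Theta)$. Suppose side 2 is active, and apply Itô's product rule to $e^{-kt/\Theta}\phi^\pm(Z_t^\pm)$. The discount adds the drift $-(k/\Theta)e^{-kt/\Theta}\phi^\pm(Z_t^\pm)$.

In the supermartingale inequality this term has a favourable sign. For the submartingale, (16) and (21) show that the expected time with $Z^->z_*$ is at most $\mathcal N$. By (27),
$$\frac k\Theta\,\mathbb E\int_0^\tau\phi^-(Z_t^-)\,dt\le\frac k\Theta\big(e^{-c/h}\Theta_2\,\mathbb E\tau+C\Theta_2\,\mathcal N+1\big)=o(\Theta_2).$$
Using (24) and (27) as in Step 4, we obtain
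$$\mathbb E[e^{-k\tau/\Theta};G_i]=\frac1{\Theta_i}\,\mathbb E\int_0^\tau e^{-kt/\Theta}dt+o(1)=\frac{\Theta}{\Theta_i}\cdot\frac{1-\mathbb Ee^{-k\tau/\Theta}}k+o(1).$$
This also holds at an inactive side, where every term is $o(1)$.

Summing over $i$ gives $\mathbb Ee^{-k\tau/\Theta}\to1/(1+k)$. Substituting this back proves (7), because $|u_\tau-x_i|\le C'\delta$ on $G_i$ and $\delta$ can be taken arbitrarily small. ∎
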